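\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Geodesic Tracking via the Weak Order]
{Geodesic Tracking in Coxeter Groups via the Weak Order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Lambda$ be the Cayley graph of a finitely generated Coxeter system $(W,S)$. A theorem of M. Mihalik and S. Tschantz says that the quasi-geodesics of $\Lambda$ which stay near a geodesic are exactly those of bounded bracket number. We give a short proof. To obtain the tracking geodesic, replace each vertex of the path by the meet, in the weak order, of that vertex and all later ones. The construction applies to every edge path, quasi-geodesic or not, and its tracking constant is linear in the bracket number.
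\end{abstract}

\maketitle

\section{Introduction}

In a word hyperbolic group every quasi-geodesic stays near a geodesic. In a Coxeter group this may fail, and M. Mihalik and S. Tschantz \cite{MT} found the exact obstruction. A wall of the Cayley graph ``brackets'' a vertex of a path if the path crosses the wall both before and after that vertex. Their main theorem (theorem 5.5 of \cite{MT}) says that a $(\lambda,\epsilon)$-quasi-geodesic, with at most $B$ walls bracketing each vertex, is tracked by a geodesic with the same end points, with a constant depending only on $\lambda$, $\epsilon$, $B$ and the Coxeter system. Together with a converse, this classifies the quasi-geodesic rays and lines that are tracked by geodesics. It also implies that Cayley geodesics track the geodesics of any CAT(0) space on which the group acts geometrically. For that consequence, see \cite{MRT} in the case of right angled groups and G. Noskov \cite{Noskov} in the case of the Davis complex.

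The only earlier proof of the theorem known to us is the original one. There the path is first modified by repeated deletions. A bound on the number of mutually crossing walls and Dilworth's theorem then sort the walls into chains, and the path is straightened by a double induction on these chains.

We define the geodesic by a formula instead. If the path has vertices $v_0,\ldots,v_m$, use the weak order based at $v_0$ and put
$$w_i=v_i\wedge v_{i+1}\wedge\cdots\wedge v_m.$$
This is the familiar greatest non-decreasing minorant of a sequence. Since the $w_i$ are non-decreasing, they lie along one geodesic from $v_0$ to $v_m$, and all that remains is to bound $d(v_i,w_i)$. We show that $d(v_i,w_i)\leq CB$, where $C$ depends only on the Coxeter system, so $\lambda$ and $\epsilon$ play no role. The whole proof consists of lemma \ref{ball}, proposition \ref{retreat} and theorem \ref{main}. Beyond the basic properties of walls it uses two classical facts: the existence of meets in the weak order, and the Parallel Wall theorem of B. Brink and R. Howlett. The latter is also used in \cite{MT}, and we need only its weakest form, which provides a single separating wall. Proposition \ref{retreat} also gives a short proof of the converse (proposition \ref{converse}).

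Proposition \ref{retreat} has two antecedents. In proposition 3.3 of \cite{MT}, a vertex is moved onto a geodesic between two given points by bounded steps, each of which lowers the number of walls separating it from both points. We count in the same way, but our steps depend on only one of the two points, and this is what makes the formula above work. The steps themselves are a crude form of the ``voracious projection'' of D. Osajda and P. Przytycki, who bound its displacement by CAT(0) geometry (proposition 4.1 of \cite{OP}). C. Hohlweg and J. Parkinson observed that this projection is a join, taken from the point being projected. This is developed by F. Dos Santos \cite{DS} using Garside shadows \cite{DH, HNW}. We borrow that change of base point, but use no result of these papers. The bound we need comes from the fact that a ball has only finitely many subsets.

\section{Coxeter Preliminaries}

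Our general references are the books of M. Davis \cite{Davis} and of A. Bj\"orner and F. Brenti \cite{BB}. Throughout, $(W,S)$ is a Coxeter system with $S$ finite. Its Cayley graph $\Lambda$ has vertex set $W$ and one edge joining $w$ and $ws$ for $w\in W$ and $s\in S$. Write $d$ for the path metric and $D_r(x)$ for the finite set of vertices within $r$ of the vertex $x$.

A {\it wall} $Q$ is the set of edges reversed by a given conjugate of an element of $S$, and $\bar Q$ denotes the set of end points of these edges. Every edge lies in exactly one wall. Removing the open edges of $Q$ leaves two components, the {\it sides} of $Q$, and each edge of $Q$ has one end on each side. An edge path is geodesic iff it crosses no wall twice. Thus a geodesic from $x$ to $y$ crosses precisely the walls that separate $x$ from $y$. We call this set of walls $\mathcal W(x,y)$, so that $d(x,y)=\vert\mathcal W(x,y)\vert$.

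The first result we quote is theorem 2.8 of \cite{BrH}, in its usual geometric form (as stated, for example, in theorem 4.2 of \cite{OP}).

\begin{theorem}\label{parallel} {\bf (Parallel Wall theorem)}
There is an integer $P\geq 1$, depending only on $(W,S)$, with the following property. If $x$ is a vertex, $Q$ is a wall and $d(x,\bar Q)\geq P$, then some wall separates $x$ from every vertex of $\bar Q$.
\end{theorem}

For vertices $a$, $x$ and $y$, write $x\leq_a y$ if $x$ lies on a geodesic from $a$ to $y$. Since $\mathcal W(x,y)$ is the symmetric difference of $\mathcal W(a,x)$ and $\mathcal W(a,y)$,
$$x\leq_a y\quad\hbox{iff}\quad \mathcal W(a,x)\subseteq\mathcal W(a,y).$$
So $\leq_a$ is a partial order with least element $a$, in which adjacent vertices are comparable. The order $\leq_1$ is the (right) {\it weak order}, and left multiplication by $a$ carries it to $\leq_a$. The second result we quote is due to A. Bj\"orner (see theorem 3.2.1 of \cite{BB}).

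\begin{theorem}\label{meet}
For each vertex $a$, every non-empty set of vertices has a greatest lower bound, or meet, with respect to $\leq_a$.
\end{theorem}

Consequently a set which has an upper bound has a least one, namely the meet of all its upper bounds. This is called its {\it join}.

The remaining definitions are those of \cite{MT}. Let $\alpha$ be an edge path (finite, a ray or a line) with consecutive vertices $v_i$. A wall {\it brackets} $v_j$ if $\alpha$ crosses it both before and after time $j$. Equivalently, for some $i\leq j\leq k$ the wall separates $v_j$ from both $v_i$ and $v_k$. The {\it bracket number} $B(\alpha)$ is the supremum over $j$ of the number of walls that bracket $v_j$. We call $\alpha$ a $(\lambda,\epsilon)$-{\it quasi-geodesic} if $\vert i-j\vert\leq\lambda d(v_i,v_j)+\epsilon$ for all $i$ and $j$. It is $K$-{\it tracked} by an edge path $\beta$ if every $v_i$ is at distance at most $K$ from some vertex of $\beta$.

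\section{Order and wall computations}

\begin{lemma}\label{ball}
For each integer $r\geq 1$ there is an integer $C_r$ such that, for all vertices $a$ and $x$, the ball $D_r(x)$ has a $\leq_a$-lower bound within $C_r$ of $x$.
\end{lemma}

\begin{proof}
Among the finitely many subsets of $D_r(x)$, consider those which have a join with respect to $\leq_x$. Let $J(r)$ be the largest distance from $x$ to such a join. This number does not involve $a$, and by translation it is independent of $x$. We claim:

\medskip

\noindent $(\ast)$ If $X\subseteq D_r(x)$ and $z\leq_a x$ for all $z\in X$, then $X$ has a $\leq_a$-lower bound within $J(r)$ of $x$.

\medskip

Indeed, each $z\in X$ lies on a geodesic from $x$ to $a$, so $a$ is a $\leq_x$-upper bound for $X$. Hence $X$ has a $\leq_x$-join $p$, with $d(x,p)\leq J(r)$ and $z\leq_x p\leq_x a$ for each $z\in X$. So for each $z\in X$ some geodesic passes through $x$, $z$, $p$, $a$ in this order. Reading it backwards gives $p\leq_a z$, which proves $(\ast)$.

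From here on the order is $\leq_a$, and we induct on $r$. Apply $(\ast)$ to the set consisting of $x$ and its neighbors below $x$. The other neighbors are above $x$, so the result is a lower bound for $D_1(x)$. Thus $C_1=J(1)$ works.

Given $C_r$, choose for each $y\in D_1(x)$ a lower bound $p_y$ for $D_r(y)$ within $C_r$ of $y$. Then $d(x,p_y)\leq C_r+1$, and $p_y\leq_a x$ because $x\in D_r(y)$. By $(\ast)$, the $p_y$ have a common lower bound within $J(C_r+1)$ of $x$. The balls $D_r(y)$ cover $D_{r+1}(x)$, so $C_{r+1}=J(C_r+1)$ works.
\end{proof}

For the rest of the paper $C=C_P$, where $P$ is the constant of theorem \ref{parallel}. It depends only on $(W,S)$. The point of the next result is that a single vertex $p$ serves for all $y$.

\begin{proposition}\label{retreat}
Suppose $a$ and $x$ are vertices and $n\geq 0$ is an integer. There is a vertex $p$ with $d(x,p)\leq Cn$ such that $p\leq_a y$ whenever at most $n$ walls separate $x$ from both $a$ and $y$.
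\end{proposition}

\begin{proof}
Put $x_0=x$. By lemma \ref{ball}, choose $x_{k+1}$ to be a $\leq_a$-lower bound for $D_P(x_k)$ within $C$ of $x_k$. Let $p=x_n$, so that $d(x,p)\leq Cn$.

Given $y$ as in the statement, let
$$\mathcal E_k=\mathcal W(a,x_k)\setminus\mathcal W(a,y)$$
be the set of walls separating $x_k$ from both $a$ and $y$. We know that $\vert\mathcal E_0\vert\leq n$ and must show that $\mathcal E_n$ is empty. As $x_{k+1}\leq_a x_k$, we have $\mathcal E_{k+1}\subseteq\mathcal E_k$. It is enough to show that this inclusion is proper when $\mathcal E_k$ is not empty.

Choose $Q\in\mathcal E_k$ with $d(x_k,\bar Q)$ least, and suppose that a wall $R$ separates $x_k$ from $\bar Q$. Geodesics from $x_k$ to $a$ and from $x_k$ to $y$ both meet $\bar Q$, so both cross $R$. Hence $R\in\mathcal E_k$. A shortest path from $x_k$ to $\bar Q$ also crosses $R$, so $d(x_k,\bar R)<d(x_k,\bar Q)$, contrary to the choice of $Q$.

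So there is no such $R$, and $d(x_k,\bar Q)<P$ by theorem \ref{parallel}. Therefore $D_P(x_k)$ contains both ends of an edge of $Q$. One of these ends, say $z$, satisfies $Q\notin\mathcal W(a,z)$. Since $x_{k+1}\leq_a z$, we get $Q\notin\mathcal W(a,x_{k+1})$, and so $Q\notin\mathcal E_{k+1}$.
\end{proof}

\section{Tracked Quasi-geodesics}

This section treats the converse direction and is not needed for theorem \ref{main}. As in proposition 4.2 of \cite{MT}, the plan is to show that a wall which brackets a vertex passes near that vertex.

\begin{proposition}\label{converse}
Suppose $\alpha$ is a $(\lambda,\epsilon)$-quasi-geodesic edge path (finite, a ray or a line) that is $K$-tracked by a geodesic $\gamma$. Then $B(\alpha)$ is bounded in terms of $\lambda$, $\epsilon$, $K$ and $(W,S)$.
\end{proposition}

\begin{proof}
We may assume $K$ is an integer. Let $v_i$ be the vertices of $\alpha$, and choose integers $f(i)$ with $d(v_i,\gamma(f(i)))\leq K$. Then $\vert f(i+1)-f(i)\vert\leq 2K+1$.

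Suppose $Q$ brackets $v_j$, say $Q$ separates $v_j$ from $v_i$ and $v_k$, where $i\leq j\leq k$. Let $c$ be the median of $f(i)$, $f(j)$ and $f(k)$, so that $c$ lies (weakly) between any two of them. The function $f$ cannot jump over the $2K+1$ integers within $K$ of $c$. So there are $s\in[i,j]$ and $t\in[j,k]$ with $f(s)$ and $f(t)$ within $K$ of $c$. Both $v_s$ and $v_t$ are within $2K$ of $\gamma(c)$. Hence $t-s\leq 4K\lambda+\epsilon$, and
$$d(v_j,\gamma(c))\leq 4K\lambda+\epsilon+2K.$$

As $\gamma$ is geodesic, no wall separates $\gamma(c)$ from both $\gamma(f(i))$ and $\gamma(f(k))$. A wall separating $v_j$ from both $v_i$ and $v_k$ must therefore separate $v_j$ from $\gamma(c)$, or $v_i$ from $\gamma(f(i))$, or $v_k$ from $\gamma(f(k))$. So there are at most $n=\lfloor 4K\lambda+\epsilon+4K\rfloor$ such walls.

By proposition \ref{retreat}, some vertex $p$ within $Cn$ of $v_j$ lies on a geodesic from $v_i$ to $v_k$. That geodesic does not cross $Q$, so $Q$ separates $v_j$ from $p$. Thus every wall bracketing $v_j$ has an edge with both ends in $D_{Cn}(v_j)$. The number of such edges is independent of $j$, and it bounds $B(\alpha)$.
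\end{proof}

\section{Proof of Main Theorem}

The following contains theorem 5.5 of \cite{MT}.

\begin{theorem}\label{main}
Suppose $(W,S)$ is a finitely generated Coxeter system and $\alpha$ is any edge path in $\Lambda$, with consecutive vertices $a=v_0,\ldots,v_m=b$ and bracket number at most $B$. Then $\alpha$ is $CB$-tracked by a geodesic $\beta$ from $a$ to $b$, where $C$ depends only on $(W,S)$. More precisely, $\beta$ passes in order through (not necessarily distinct) vertices $a=w_0,\ldots,w_m=b$ such that $d(v_i,w_i)\leq CB$ for all $i$.
\end{theorem}

\begin{proof}
Let $w_i$ be the meet of $\{v_i,\ldots,v_m\}$ with respect to $\leq_a$. Then
$$a=w_0\leq_a w_1\leq_a\cdots\leq_a w_m=b,$$
so joining consecutive $w_i$ by geodesics produces a geodesic $\beta$ from $a$ to $b$.

Fix $i$, and let $p$ be the vertex given by proposition \ref{retreat} for $x=v_i$ and $n=B$. If $j\geq i$, every wall separating $v_i$ from both $a$ and $v_j$ brackets $v_i$. There are at most $B$ such walls, so $p\leq_a v_j$. By the definition of the meet, $p\leq_a w_i\leq_a v_i$. Hence $d(v_i,w_i)\leq d(v_i,p)\leq CB$.
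\end{proof}

\begin{remark}
When $W$ is infinite, linear dependence on $B$ is best possible in theorem \ref{main}. A path that runs out along a geodesic of length $B$ and then retraces it has bracket number $B$, and it reaches distance $B$ from the constant geodesic between its end points.
\end{remark}

\section{Consequences of the Main Theorem}

\begin{corollary}\label{infinite}
Suppose $\alpha$ is an edge path ray or line in $\Lambda$ with finite bracket number $B$. Then there is a geodesic $\beta$ such that $\alpha$ is $CB$-tracked by $\beta$ and $\beta$ is $2CB$-tracked by $\alpha$. If $\alpha$ is a quasi-geodesic ray, then $\beta$ is a ray with the same initial point. If $\alpha$ is a quasi-geodesic line, then $\beta$ is a line.
\end{corollary}

\begin{proof}
Apply theorem \ref{main} to the subpath of $\alpha$ with vertices $v_i$, $\vert i\vert\leq m$, whose bracket number is at most $B$. This gives vertices $w_i^m\in D_{CB}(v_i)$. Balls are finite, so a diagonal argument gives a sequence of values of $m$ along which each $w_i^m$ is eventually equal to a fixed vertex $w_i$. Any finitely many of the $w_i$ lie in order on a geodesic. Joining consecutive $w_i$ by geodesics therefore gives a geodesic $\beta$, and $\beta$ $CB$-tracks $\alpha$.

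Since $d(w_i,w_{i+1})\leq 2CB+1$, each vertex of $\beta$ is within $CB$ of some $w_i$, and so within $2CB$ of $v_i$. For a ray, $w_0=v_0$. If $\alpha$ is a quasi-geodesic then $d(w_0,w_i)\to\infty$ as $\vert i\vert\to\infty$, so $\beta$ is infinite in each direction in which $\alpha$ is.
\end{proof}

Combining this with proposition \ref{converse} recovers the classification of \cite{MT}.

\begin{corollary}
In the Cayley graph of a finitely generated Coxeter system, the quasi-geodesic rays and lines that are tracked by geodesics are precisely those with finite bracket number.
\end{corollary}

The applications in section 6 of \cite{MT}, among them the tracking of CAT(0) geodesics and the quasi-convexity of special subgroups, follow from theorem \ref{main} and corollary \ref{infinite} by the arguments given there.

\end{document}
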